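\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\BPr}{BP\langle r\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Injective hulls and universal coefficients]{Injective hulls and the Gorenstein universal coefficient theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal coefficient theorem, Gorenstein ring, injective hull, Matlis duality}
\thanks{2020 {\it Mathematics Subject Classification}: 55U20, 55U30, 55P43, 13H10.}

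\begin{abstract}
We prove the Davis--Greenlees duality theorem for cohomology theories
with Gorenstein coefficients without using spectral sequences or local
cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a short proof of the universal coefficient theorem of Davis and
Greenlees \cite[Theorem 3.1]{DG}. It concerns an $A_\infty$-ring spectrum
$R$ for which $R_*$ is a Gorenstein local ring of shift $a$, with residue
field $k$. If $X$ is any spectrum whose homology $R_*(X)$ is torsion, the
theorem provides an isomorphism of $R_*$-modules
$$R^*(X)\cong \Sigma^a R_*(X)^\vee ,$$
where $(\cdot)^\vee$ is the Matlis dual. No connectivity or finite type
assumption is made.

The case of $\BPr$, for locally finite homology, is due to Davis
\cite{D}, who points to a related result of Mahowald and Rezk \cite{MR}.
Both \cite{D} and \cite{DG} start from the universal coefficient spectral
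sequence \cite{Rob,EKMM}, and then calculate its $E_2$-term
$\Ext^*_{R_*}(R_*(X),R_*)$. Davis does this by induction on finite modules
and a passage to the limit. Davis and Greenlees replace $R_*$ by its
stable Koszul complex and quote the calculation of the local cohomology
of a Gorenstein ring. For $E_\infty$-rings there is another route, through
the Gorenstein duality of \cite{DGI}; see \cite[Section 5]{DG} and
\cite[Section 4]{BHV}.

Our argument needs neither the spectral sequence nor the calculation. We
map $R$ to a module spectrum realizing the injective hull of $R_*$, take
the cofibre, and repeat. A torsion module maps trivially to an injective
module with zero socle, and because we use hulls, the socle at stage $s$
is exactly $\Ext^s_{R_*}(k,R_*)$. The Gorenstein condition therefore says
that only one stage receives maps from $X$, and that stage represents the
Matlis dual. Apart from long exact sequences, the only inputs are the
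existence of injective hulls and Brown representability.

The ingredients are classical. Representing injective modules by spectra
goes back to Brown and Comenetz \cite{BC}; for injectives over a graded
coefficient ring see Benson and Krause \cite{BK} and
\cite[Section 4.1]{BHV}. Our cofibre sequences form an Adams resolution by
injectives. The description of the socles in a minimal injective
resolution is due to Bass \cite{Bass}, and Minamoto \cite{Min} has
developed an analogue for differential graded modules. What we add is the
observation that resolving $R$ minimally proves the duality outright. We
have not seen the theorem proved in this way.

Section \ref{sec:alg} contains the one algebraic lemma, and Section
\ref{sec:top} contains the proof. Section \ref{sec:more} is not needed for
it. There we lift the isomorphism to mapping spectra, and show that the
method also applies when $R_*$ is neither commutative nor Noetherian.

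\section{Gorenstein rings and injective hulls}
\label{sec:alg}

Let $A$ be a graded commutative Noetherian local ring, with maximal
homogeneous ideal $\fm$ and graded residue field $k=A/\fm$. Modules,
$\Hom$ and $\Ext$ are all graded, and $(\Sigma^bL)_q=L_{q-b}$.

\begin{defn}
\label{defn:Gor}
The ring $A$ is {\em Gorenstein of shift $a=b-n$} if
\begin{itemize}
\item[(F)] the $A$-module $A$ has finite injective dimension, and
\item[(G)] $\Ext^n_A(k,A)\cong\Sigma^bk$, and $\Ext^i_A(k,A)=0$ for $i\neq n$.
\end{itemize}
\end{defn}

\begin{remark}
These are two of the equivalent conditions in \cite[Definition 2.1]{DG},
where $n$ is the Krull dimension. Nothing here depends on their
equivalence: we use (F) only to shorten one step, and Subsection
\ref{subsec:var} carries out that step from (G) alone.
\end{remark}

A module is {\em torsion} if each of its elements is killed by a power of
$\fm$. The {\em socle} of a module $L$ is the submodule
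$$\soc L=\{y\in L : \fm y=0\}=\Hom_A(k,L).$$
We write $I(L)$ for the {\em injective hull} of $L$. This is an injective
module containing $L$ in which every non-zero submodule meets $L$
non-trivially. The {\em Matlis dual} of $L$ is $L^\vee=\Hom_A(L,I(k))$.

\begin{lemma}
\label{lem:hull}
Let $L$ be any $A$-module.

(i) For all $i\geq 0$ we have $\Ext^i_A(k,I(L)/L)\cong\Ext^{i+1}_A(k,L)$.

(ii) For torsion modules $T$ we have, naturally in $T$,
$$\Hom_A(T,I(L))\cong\Hom_A(T,I(\soc L)).$$
\end{lemma}

\begin{proof}
A non-zero homogeneous element of $\soc I(L)$ generates a simple
submodule, which meets $L$ and so lies in $L$. Thus $\soc L=\soc I(L)$. In
other words $\Hom_A(k,L)\lra\Hom_A(k,I(L))$ is bijective. Since $I(L)$ is
injective, Part (i) follows from the long exact sequence of
$\Ext^*_A(k,\cdot)$.

The inclusion of $\soc L$ extends to an embedding of $I(\soc L)$ in
$I(L)$, which splits. Hence $I(L)=I(\soc L)\oplus C$ with $\soc C=0$. If
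$c\in C$ were a non-zero torsion element, the last non-zero submodule
$\fm^jc$ would lie in $\soc C$. So $\Hom_A(T,C)=0$, which gives Part (ii).
\end{proof}

\begin{example}
\label{eg:Pont}
Suppose $A_0=\Z_{(p)}$, so that $k$ is $\Fp$ or $\Fp[u,u^{-1}]$. The
$A$-module $E=\Hom_\Z(A,\Z/p^\infty)$ represents
$\Hom_\Z(\cdot,\Z/p^\infty)$. It is therefore injective, with socle
$\Hom_\Z(k,\Z/p^\infty)\cong k$. Part (ii) with $L=E$ shows that the
Matlis dual of a torsion module is its Pontryagin dual:
$$T^\vee\cong\Hom_\Z(T,\Z/p^\infty).$$
\end{example}

\section{Duality for cohomology theories}
\label{sec:top}

Let $R$ be an $A_\infty$-ring spectrum and put $A=R_*$. We work in the
derived category of left $R$-modules \cite[Chapter III]{EKMM}, a
triangulated category with compact generator $R$. We write
$[M,N]_q=[\Sigma^qM,N]$ for maps in this category, and $M_*=[R,M]_*$ for
homotopy groups.

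Brown representability \cite[Theorem 3.1]{N} states that a contravariant
functor from a compactly generated triangulated category to abelian
groups is representable if it takes cofibre sequences to exact sequences
and sums to products. For each injective $A$-module $E$ it gives an
$R$-module $J(E)$ and a natural isomorphism
\begin{equation}
\label{eq:Brown}
[M,J(E)]_*\cong\Hom_A(M_*,E).
\end{equation}
Taking $M=R$ identifies $J(E)_*$ with $E$, and \eqref{eq:Brown} then sends
a map to its effect on homotopy groups.

\begin{thm}[Davis--Greenlees]
\label{thm:main}
Suppose $R_*$ is Gorenstein of shift $a$. For $R$-modules $M$ with $M_*$
torsion, there is a natural isomorphism of right $R_*$-modules
$$[M,R]_*\cong\Sigma^aM_*^\vee .$$
In particular, taking $M=R\wedge X$, we have
$R^*(X)\cong\Sigma^aR_*(X)^\vee$ for every spectrum $X$ such that $R_*(X)$
is torsion, where $R^q(X)$ is placed in degree $-q$.
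\end{thm}

\begin{proof}
Put $N^0=R$. Given $N^s$, let $J^s=J(I(N^s_*))$. Use \eqref{eq:Brown} to
realize the inclusion of $N^s_*$ in its hull, and form the cofibre
sequence
\begin{equation}
\label{eq:cof}
N^s\lra J^s\lra N^{s+1}.
\end{equation}
Then $N^{s+1}_*=I(N^s_*)/N^s_*$, so $s$ applications of Lemma
\ref{lem:hull} (i) give $\soc N^s_*\cong\Ext^s_A(k,A)$. By
\eqref{eq:Brown}, Lemma \ref{lem:hull} (ii) and (G),
$$[M,J^s]_*\cong\Hom_A(M_*,I(\soc N^s_*))\cong
\begin{cases}
\Sigma^bM_*^\vee & \text{if } s=n,\\
0 & \text{if } s\neq n.
\end{cases}$$
The connecting maps of \eqref{eq:cof} therefore give isomorphisms
\begin{equation}
\label{eq:shift}
[M,N^s]_*\cong\Sigma^{-1}[M,N^{s+1}]_*\qquad\text{for } s\neq n.
\end{equation}

The modules $N^s_*$ are the successive cokernels in an injective
resolution of $A$. By (F) one of them is injective. It is then its own
hull, so all the later ones are zero. Descending by \eqref{eq:shift}, we
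find $[M,N^{n+1}]_*=0$. Hence
\begin{equation}
\label{eq:chain}
[M,R]_*\cong\Sigma^{-n}[M,N^n]_*\cong\Sigma^{-n}[M,J^n]_*
\cong\Sigma^{b-n}M_*^\vee .
\end{equation}
This is natural, since the sequences \eqref{eq:cof} do not depend on $M$.

It remains to check linearity. Right multiplication by $x\in A_d$ is
realized on $N^0=R$ by the self-map of degree $d$ which defines the action
of $x$ on $[M,R]_*$. As $A$ is commutative, \eqref{eq:Brown} realizes it on
each $J^s$ too. Suppose it is realized on $N^s$. The two self-maps commute
with $N^s\lra J^s$, because maps into $J^s$ are determined on homotopy
groups. They thus extend to a self-map of the cofibre sequence
\eqref{eq:cof}. The resulting self-map of $N^{s+1}$ again realizes $x$,
since $N^{s+1}_*$ is a quotient of $J^s_*$. So each step of
\eqref{eq:chain} commutes with $x$, with the usual sign for passing $x$
across a suspension.\footnote{The total sign is $\epsilon^d$ for a fixed
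$\epsilon=\pm1$. Multiplying \eqref{eq:chain} by $\epsilon^q$ in degree $q$
removes it.}
\end{proof}

\begin{example}
For $R=H\Z_{(p)}$ we have $J^0=H\Q$ and $N^1=J^1=H\Z/p^\infty$. The proof
reduces to the familiar fact that the Bockstein
$$H^{q-1}(X;\Z/p^\infty)\lra H^q(X;\Z_{(p)})$$
is bijective when $X$ is rationally trivial. In general, the duality
isomorphism is a composite of $n$ such connecting maps.
\end{example}

\begin{example}
The spectrum $R=\BPr$ has an $A_\infty$-structure
\cite[Corollary 3.5]{BJ}, and $R_*=\Z_{(p)}[v_1,\ldots,v_r]$. Put
$D=\sum_i|v_i|$. The Koszul resolution of $\Fp$ gives (G) with $n=r+1$ and
$b=-D$. By Theorem \ref{thm:main} and Example \ref{eg:Pont},
$$R^q(X)\cong\Hom_\Z(R_{q-D-r-1}(X),\Z/p^\infty)$$
whenever $R_*(X)$ is torsion. This is the duality found in \cite{D}. For
$2$-local connective $K$-theory it pairs $ku^q(X)$ with $ku_{q-4}(X)$.
\end{example}

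\section{Gorenstein duality for ring spectra}
\label{sec:more}

\subsection{Mapping spectra}
Since Theorem \ref{thm:main} is natural in $M$, it is induced by a single
map of $R$-modules. The next statement is Gorenstein duality for $R$. For
$E_\infty$-rings with Gorenstein coefficients it is known
\cite[Section 4]{BHV}.

\begin{cor}
Let $R$ be an $A_\infty$-ring with $R_*$ Gorenstein of shift $a$, and put
$J=J(I(k))$. Then $J_*$ is torsion, and there is a map of $R$-modules
$\tau:\Sigma^aJ\lra R$ inducing an equivalence of mapping spectra
$$\Sigma^a\Hom_R(M,J)\simeq\Hom_R(M,R)$$
whenever $M_*$ is torsion.
\end{cor}

\begin{proof}
We recall the standard reason why $I(k)$ is torsion. Let $e\in I(k)$ and
$y\in\fm$ be homogeneous. The kernels of the powers of $y$ on the
Noetherian module $Ae$ stabilize, so $y$ acts injectively on $y^jAe$ for
large $j$. This submodule meets $k$ trivially, and so is zero. As $\fm$ is
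finitely generated, a power of $\fm$ kills $e$.

Theorem \ref{thm:main} and \eqref{eq:Brown} give a natural bijection
$[M,\Sigma^aJ]\cong[M,R]$ on modules with torsion homotopy. Take
$M=\Sigma^aJ$ and let $\tau$ be the image of the identity. By naturality
the bijection is composition with $\tau$. Applying this to all
suspensions of $M$ gives the equivalence.
\end{proof}

\subsection{Weaker hypotheses}
\label{subsec:var}
Finally we dispense with (F), and with the standing assumptions on $A$.
Let $R$ be any $A_\infty$-ring, and let $\fm$ be a two-sided homogeneous
ideal of $A=R_*$ such that $k=A/\fm$ is a graded division ring. Torsion
and socles of left modules are defined as before, and the right action of
$A$ on $k$ makes each $\Ext^i_A(k,L)$ a left $A$-module.

\begin{thm}
\label{thm:var}
Let $N$ be an $R$-module and let $n\geq0$. Suppose that
$\Ext^i_A(k,N_*)=0$ for $i\neq n$, and put $V=\Ext^n_A(k,N_*)$. For
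$R$-modules $M$ with $M_*$ torsion, there is a natural isomorphism of
graded groups
$$[M,N]_*\cong\Sigma^{-n}\Hom_A(M_*,I(V)).$$
\end{thm}

\begin{proof}
Lemma \ref{lem:hull} holds with the same proof. Starting from $N^0=N$, we
obtain \eqref{eq:cof}, \eqref{eq:shift} and
$[M,J^n]_*\cong\Hom_A(M_*,I(V))$ as before. To conclude as in
\eqref{eq:chain}, we only need $[M,N^{n+1}]_*=0$.

Put $Y_j=\Sigma^{-j}N^{n+1+j}$ for $j\geq0$. The connecting maps
$\partial:Y_{j+1}\lra Y_j$ are zero on homotopy groups, because each
$N^s_*\lra J^s_*$ is injective. So the self-map $1-\partial$ of
$P=\prod_jY_j$ induces the identity of $P_*$, and is an equivalence. By
\eqref{eq:shift}, any $f_0\in[M,Y_0]_q$ extends to a sequence
$f_j\in[M,Y_j]_q$ with $\partial f_{j+1}=f_j$. This sequence is an element
of $[M,P]_q$ killed by $1-\partial$, so $f_0=0$.
\end{proof}

When $A$ is commutative and $N=R$, the check of linearity in Section
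\ref{sec:top} applies unchanged. Taking $V=\Sigma^bk$, we obtain all of
Theorem \ref{thm:main} from (G), the condition that defines the shift.

\end{document}
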